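\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eI}{e_{\mathrm{I}}}
\newcommand{\eII}{e_{\mathrm{II}}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title{Exponentially small corrections of every order\\ in quantum $s$-hypothesis testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $s$-hypothesis testing between quantum states $\rho$ and $\sigma$, one minimizes the type II error probability while keeping the type I error probability below its $s$-th power. Salzmann and Datta showed that for $n$ copies this minimum decays exponentially, at a rate $\xi_s$. We show that $\xi_s$ is the first of an infinite sequence of exponents. For arbitrary states we expand the minimal error probability in a convergent series, with dimension-independent bounds on all remainders. For non-commuting states of full rank, the $k$-th term and the remainder starting with it have exact order $n^{-\nu_k}e^{-n\xi_{s,k}}$. Here $\nu_k$ is explicit, $\xi_s=\xi_{s,1}<\xi_{s,2}<\cdots$, and $\xi_{s,k}$ is determined by the $\alpha$-$z$ R\'enyi divergences with $z=k$. We also find the leading coefficient of every term. The same results hold for the Bayesian error probability, where the case $k=1$ is the recently determined prefactor of the quantum Chernoff bound. The terms with $k\ge2$ lie beyond all orders of its expansion in $1/n$.
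\end{abstract}

\section{Introduction}

In binary quantum hypothesis testing, an observer holds a finite-dimensional system whose state is either $\rho$ or $\sigma$, and guesses which by means of a test $0\le\Lambda\le\1$. The type I and type II error probabilities are $\eI(\Lambda)=\Tr((\1-\Lambda)\rho)$ and $\eII(\Lambda)=\Tr(\Lambda\sigma)$. In the \emph{asymmetric setting}, $\eII$ is minimized with $\eI$ held below a constant. For many copies, the minimum decays at the rate $D(\rho\|\sigma)=\Tr(\rho(\log\rho-\log\sigma))$ \cite{HP,ON}. In the \emph{symmetric setting}, a weighted sum of the errors is minimized. By the Holevo--Helstrom theorem \cite{Hel}, the minimum of $\eI+\lambda\eII$ is $m(\rho,\lambda\sigma)$, where
\[
m(A,B):=\tfrac12\left(\Tr A+\Tr B-\|A-B\|_1\right),\qquad A,B\ge0.
\]
Its decay rate is the quantum Chernoff divergence \cite{Aud,NS}.

Salzmann and Datta \cite{SD} connected the two settings through \emph{$s$-hypothesis testing}. For $s,C>0$ its minimal error probability is
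\[
Q^{(s)}_C(\rho\|\sigma):=\min\left\{\eII(\Lambda)\,\middle|\,\eI(\Lambda)\le C\,\eII(\Lambda)^s,\ 0\le\Lambda\le\1\right\}.
\]
Using the quantum Hoeffding bound \cite{Hay,Nag}, they proved
\begin{equation}\label{eq:SD}
\lim_{n\to\infty}\frac{-\log Q_C^{(s)}(\rho^{\otimes n}\|\sigma^{\otimes n})}{n}=\xi_s:=\sup_{0\le\alpha\le1}\frac{-\log\Tr(\rho^\alpha\sigma^{1-\alpha})}{1-\alpha+s\alpha}.
\end{equation}

Much finer asymptotics have since been found at the two ends of this family. In the asymmetric setting, the error is now known up to a constant factor \cite{CL,GW}. In the symmetric setting, Cheng and Liu \cite{CL} showed that $m$ lies within a factor of two of the \emph{harmonic overlap}
\[
\operatorname{Har}(A,B):=\sum_{a,b>0}\frac{ab}{a+b}\Tr(P_aR_b),\qquad A=\sum_a aP_a,\quad B=\sum_b bR_b,
\]
where $P_a,R_b$ are the spectral projections. The work closest to ours is that of Nuradha, Bhalerao, Hirche, Wilde and Xu \cite{NBHWX}, who proved
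\begin{equation}\label{eq:NBHWX}
0\le m(A,B)-\operatorname{Har}(A,B)\le\tfrac12\Tr\big[(A^{\alpha/2}B^{(1-\alpha)/2})^2\big],\qquad 0<\alpha<1.
\end{equation}
For many copies of non-commuting full-rank states, the right-hand side is exponentially smaller than $m$. Under nonlattice conditions they obtained the exact prefactor of the quantum Chernoff bound, a quantum counterpart of the Bahadur--Rao theorem \cite{BR}, and its expansion to every fixed order in $1/n$.

Such an expansion sees only the harmonic overlap, which is a function of the classical Nussbaum--Szko\l a distributions \cite{NS}. This leaves the following question: \emph{how large is the part of the error probability that lies beyond all orders in $1/n$, and what is its structure?}

We answer this question for every $s>0$, as well as for the Bayesian error. The remaining part splits into infinitely many terms, each exponentially smaller than the one before, and we find the exact asymptotics of each. In particular, the bound \eqref{eq:NBHWX} has the correct exponent, but overestimates the difference by a factor of order $n^{3/2}$. To our knowledge, neither a matching lower bound nor any of the later corrections was known.

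\subsection*{Main Results and layout of the paper}

Logarithms are natural. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if $a_n/b_n$ eventually stays in a compact subset of $(0,\infty)$. For $A,B\ge0$ and integers $k\ge1$, define
\begin{align}
T_k(A,B)&:=\frac1{2\pi k}\int_{\R}\Tr\left[\Big(\frac{A}{A-it}\,\frac{B}{B+it}\Big)^{k}\right]dt,\label{eq:Tk}\\
Z_k(\alpha|A,B)&:=\Tr\big[(A^{\alpha/k}B^{(1-\alpha)/k})^k\big].\notag
\end{align}
The numbers $T_k$ are real, and $T_1=\operatorname{Har}$. We put $\psi_k(\alpha):=\log Z_k(\alpha|\rho,\sigma)$. Thus $\psi_k(\alpha)/(\alpha-1)$ is the $\alpha$-$z$ R\'enyi divergence \cite{JOPP,AD} with $z=k$.

\begin{itemize}
\item In Section~\ref{sec:series} we prove that $m=\sum_{k\ge1}T_k$ and $|T_k|\le k^{-3/2}Z_k$ for all $A,B\ge0$. Truncating the series gives the approximations
\begin{equation}\label{eq:QK}
Q^{(s)}_{C,K}(\rho\|\sigma):=\inf\Big\{b>0\,\Big|\,Cb^s+\lambda b\ge\sum_{k=1}^{K}T_k(\rho,\lambda\sigma)\ \text{ for all }\lambda>0\Big\}.
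\end{equation}
They start from $Q^{(s)}_{C,0}=0$ and converge to $Q_C^{(s)}$ as $K\to\infty$. They involve no optimization over tests. For $n$ copies, $T_k$ is an integral of the $n$-th power of a single-copy trace (see \eqref{eq:iid}).

\item Our main result gives the exact size of the error of each approximation. It involves the exponents
\begin{equation}\label{eq:xisk}
\xi_{s,k}:=\sup_{0<\alpha<1}\big(\alpha(1-s)\xi_s-\psi_k(\alpha)\big),
\end{equation}
which are studied in Section~\ref{sec:exp}.

\begin{theorem}\label{thm:main}
Let $\rho,\sigma$ be non-commuting states of full rank, and let $s,C>0$. Then $\xi_s=\xi_{s,1}<\xi_{s,2}<\cdots$, the supremum in \eqref{eq:xisk} is attained at a unique point $\alpha_k$, and for every $k\ge1$
\[
Q_C^{(s)}(\rho^{\otimes n}\|\sigma^{\otimes n})-Q^{(s)}_{C,k-1}(\rho^{\otimes n}\|\sigma^{\otimes n})\asymp n^{-\nu_k}e^{-n\xi_{s,k}},
\]
where
\[
\nu_k:=k-\frac12+\frac{(1-s)\alpha_k}{2(1-\alpha_1+s\alpha_1)}.
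\]
\end{theorem}

This is proved in Section~\ref{sec:asym}, where we also give the leading coefficients and the corresponding result for the Bayesian error (Theorem~\ref{thm:bayes}). No nonlattice condition is needed.
\end{itemize}

The case $k=1$ already sharpens \eqref{eq:SD} for these states. Non-commutativity is essential, since for commuting states all the $\xi_{s,k}$ coincide. For states that are not of full rank we prove only the upper bound, at the level of exponents (Remark~\ref{rem:singular}).

\section{A sequence of error exponents $\xi_{s,k}$}\label{sec:exp}

We will use the Araki--Lieb--Thirring inequality \cite{Ara} in the following form. For $A,B\ge0$,
\begin{equation}\label{eq:ALT}
z\mapsto\Tr\big[(A^{1/2z}B^{1/z}A^{1/2z})^z\big]\quad\text{is non-increasing on }(0,\infty).
\end{equation}
In particular, $Z_{k+1}\le Z_k$ and $\Tr[(ABA)^k]\le\Tr(A^{2k}B^k)$.

Throughout this section, $\rho$ and $\sigma$ have full rank and do not commute. For $\zeta\in\mathbb C^{2k}$ let
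\[
F_k(\zeta):=\Tr\big(\rho^{\zeta_1}\sigma^{\zeta_2}\cdots\rho^{\zeta_{2k-1}}\sigma^{\zeta_{2k}}\big),\qquad \zeta_\odd:=\zeta_1+\zeta_3+\dots+\zeta_{2k-1}.
\]
At the point $\zeta^\alpha:=\frac1k(\alpha,1-\alpha,\dots,\alpha,1-\alpha)$ we have $F_k(\zeta^\alpha)=e^{\psi_k(\alpha)}$. Let $V:=\{y\in\R^{2k}\,|\sum_jy_j=0\}$, which we identify with $\R^{2k-1}$ through the first $2k-1$ coordinates. Put
\[
\varphi(y):=F_k(\zeta^\alpha+iy)/F_k(\zeta^\alpha),\qquad y\in V.
\]
The function $\varphi$ will play the role of a characteristic function, although in general it does not come from a probability measure.

Its periods are described by the group $\Gamma_k$ of all $\gamma\in V$ with two properties. First, the unitaries $\rho^{i\gamma_j}$ ($j$ odd) and $\sigma^{i\gamma_j}$ ($j$ even) commute with both $\rho$ and $\sigma$. Second, their product $\rho^{i\gamma_\odd}\sigma^{-i\gamma_\odd}$ is a scalar, which we call $\chi(\gamma)$. Clearly $\chi$ is a character of $\Gamma_k$.

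\begin{lemma}[Properties of $\varphi$]\label{lem:phi}
Let $k\ge1$ and $0<\alpha<1$.
\begin{enumerate}
\item\label{phi1} For $\gamma\in\Gamma_k$ we have $\varphi(y+\gamma)=\chi(\gamma)\varphi(y)$. For $y\notin\Gamma_k$ we have $|\varphi(y)|<1$.
\item\label{phi2} There are $c,\omega_1,\dots,\omega_{2k}>0$ such that $|\varphi(y)|\le\exp\big(-c\sum_j\sin^2(\omega_jy_j)\big)$ on $V$. In particular, $\Gamma_k$ is discrete.
\item\label{phi3} As $y\to0$,
\[
\log\varphi(y)=i\psi_k'(\alpha)\,y_\odd-\tfrac12y^{T}H_ky+O(|y|^3),
\]
where $H_k=H_k(\alpha)$ is a complex symmetric matrix of size $2k-1$ with positive definite real part. Moreover, $\psi_k''(\alpha)>0$, $\det H_k>0$, and
\begin{equation}\label{eq:gauss}
\int_Ve^{-y^TH_ky/2}\,dy=\frac{(2\pi)^{k-1/2}}{\sqrt{\det H_k}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\rho^{\alpha/2k}\sigma^{(1-\alpha)/2k}$ have the polar decomposition $X=WS$, with $W$ unitary and $S>0$. Put $L_j=W^*(\log\rho)W$ for odd $j$, $L_j=\log\sigma$ for even $j$, and $U_j=e^{iy_jL_j}$. By cyclicity of the trace,
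\[
F_k(\zeta^\alpha+iy)=\Tr\big(\rho^{iy_1}X\sigma^{iy_2}X^*\cdots\rho^{iy_{2k-1}}X\sigma^{iy_{2k}}X^*\big)=\Tr(U_1SU_2S\cdots U_{2k}S).
\]
Lemma~\ref{lem:holder} in the appendix therefore gives a constant $c_0>0$ with
\begin{equation}\label{eq:deficit}
1-|\varphi(y)|\ge c_0\Big(\min_{|\omega|=1}\|U_1\cdots U_{2k}-\omega\1\|_2^2+\sum_j\|[U_j,S]\|_2^2\Big).
\end{equation}
For odd $j$, the unitary $U_j$ commutes with $S$ if and only if $\rho^{iy_j}$ commutes with
\[
WS^2W^*=\rho^{\alpha/2k}\sigma^{(1-\alpha)/k}\rho^{\alpha/2k}.
\]
Since $\rho$ is invertible, this means that $\rho^{iy_j}$ commutes with $\sigma$. In the same way, for even $j$, $U_j$ commutes with $S$ if and only if $\sigma^{iy_j}$ commutes with $\rho$.

We start with \ref{phi1}. The first statement is immediate from the definition of $\Gamma_k$. If $|\varphi(y)|\ge1$, then the right-hand side of \eqref{eq:deficit} vanishes. The unitaries $\rho^{iy_j}$ and $\sigma^{iy_j}$ that occur then commute with $\rho$ and $\sigma$, and hence with $W$. Their product equals $U_1\cdots U_{2k}$, which is a scalar. So $y\in\Gamma_k$.

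For \ref{phi2}, note that $[L_j,S]\ne0$, because otherwise the observation above would give $[\rho,\sigma]=0$. In an eigenbasis of $L_j$, with eigenvalues $l_p$,
\[
\|[U_j,S]\|_2^2=4\sum_{p,q}|S_{pq}|^2\sin^2\big(y_j(l_p-l_q)/2\big).
\]
At least one term has $S_{pq}\ne0$ and $l_p\ne l_q$. Keeping such a term for each $j$ in \eqref{eq:deficit} proves the bound.

We turn to \ref{phi3}. By cyclicity, $\partial_j\log F_k(\zeta^\alpha)$ depends only on the parity of $j$. So on $V$ the linear part of $\log\varphi$ is a multiple of $y_\odd$. The bound in \ref{phi2} shows that $\Re H_k$ is positive definite. For $v=\frac1k(1,-1,\dots,1,-1)$ and small $t$ we have $\log\varphi(tv)=\psi_k(\alpha+it)-\psi_k(\alpha)$. This identifies the linear part, and shows that the real number $\psi_k''(\alpha)$ equals $v^T(\Re H_k)v>0$.

Finally, let $J$ reverse the order of the first $2k-1$ coordinates. Taking adjoints under the trace gives $\overline{\varphi(y)}=\varphi(-Jy)$, so $\overline{H_k}=JH_kJ$. Write $H_k=H'+iH''$ with $H',H''$ real. Then $J$ commutes with $H'$ and anticommutes with $H''$. The eigenvalues $\theta_l$ of $H'^{-1/2}H''H'^{-1/2}$ are thus symmetric about $0$. The integral in \eqref{eq:gauss} equals
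\[
(2\pi)^{k-1/2}(\det H')^{-1/2}\prod_l(1+i\theta_l)^{-1/2},
\]
with principal square roots, and $\det H_k=\det H'\prod_l(1+i\theta_l)$. In both products the non-real factors come in conjugate pairs, which proves the claims.
\end{proof}

\begin{lemma}[General properties of $\psi_k$ and $\xi_{s,k}$]\label{lem:xi}
Let $I:=(-D(\sigma\|\rho),D(\rho\|\sigma))$.
\begin{enumerate}
\item\label{xi1} For every $r\in I$ there is a unique $\alpha_k(r)\in(0,1)$ with $\psi_k'(\alpha_k(r))=r$. It is the unique maximizer of $\alpha r-\psi_k(\alpha)$ on $[0,1]$.
\item\label{xi2} We have $\psi_{k+1}(\alpha)<\psi_k(\alpha)$ for $0<\alpha<1$.
\item\label{xi3} For $s>0$, the number $r=(1-s)\xi_s$ lies in $I$, and $\psi_1(\alpha_1)=-(1-\alpha_1+s\alpha_1)\xi_s$ for $\alpha_1=\alpha_1(r)$. Moreover, $\xi_s=\xi_{s,1}<\xi_{s,2}<\cdots$, and
\[
\lim_{k\to\infty}\xi_{s,k}=\sup_{0<\alpha<1}\Big(\alpha r-\log\Tr e^{\alpha\log\rho+(1-\alpha)\log\sigma}\Big).
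\]
\end{enumerate}
\end{lemma}

\begin{proof}
Direct differentiation gives $\psi_k'(0)=-D(\sigma\|\rho)$ and $\psi_k'(1)=D(\rho\|\sigma)$. Since $\psi_k''>0$ on $(0,1)$, this proves \ref{xi1}.

Statement \ref{xi2} is the known equality case of \eqref{eq:ALT} \cite{Hiai,FS}, and we recall the argument. For $A=\rho^\alpha$ and $B=\sigma^{1-\alpha}$, the function in \eqref{eq:ALT} is real analytic and non-increasing. Hence it is either strictly decreasing or constant. Its values at $z=1$ and $z=2$ differ by $\frac12\|[A^{1/2},B^{1/2}]\|_2^2>0$.

For \ref{xi3}, note that $\psi_1$ vanishes at $0$ and $1$ and is negative in between. So the supremum in \eqref{eq:SD} is attained at an interior point. The function $\psi_1(\alpha)+(1-\alpha+s\alpha)\xi_s$ is non-negative and vanishes at that point, so $\psi_1'=r$ there. Thus $r\in I$, the point is $\alpha_1$, and $\xi_{s,1}=\alpha_1r-\psi_1(\alpha_1)=\xi_s$. By \ref{xi2}, with $\alpha_k=\alpha_k(r)$,
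\[
\xi_{s,k+1}\ge\alpha_kr-\psi_{k+1}(\alpha_k)>\xi_{s,k}.
\]
The limit follows from the Lie--Trotter formula, on exchanging the suprema over $k$ and $\alpha$.
\end{proof}

\begin{remark}
Let $\rho,\sigma$ be qubit states whose Bloch vectors have length $\tanh b>0$ and enclose an angle $\theta\in(0,\pi)$. For $s=1$, symmetry gives $\alpha_k=\frac12$. Computing the two eigenvalues of $\rho^{1/2k}\sigma^{1/2k}$ then yields
\[
\xi_{1,k}=\log\cosh b-\log\cosh\Big(2k\operatorname{arsinh}\Big(\cos\frac\theta2\,\sinh\frac b{2k}\Big)\Big).
\]
\end{remark}

\section{A convergent series for the minimal error probability}\label{sec:series}

This section concerns a single copy, with no assumption on ranks or commutativity. The starting point is Coulson's integral formula \cite{Cou}, which expresses the trace norm through the logarithm of a determinant. It has recently been used for estimating trace distances \cite{Pat}. We factor the determinant and expand it in alternating products, in the manner of the scattering formula for Casimir energies \cite{KK}.

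\begin{theorem}\label{thm:series}
For all $A,B\ge0$ and $0<\alpha<1$,
\begin{equation}\label{eq:series}
m(A,B)=\sum_{k=1}^\infty T_k(A,B),\qquad |T_k(A,B)|\le k^{-3/2}Z_k(\alpha|A,B).
\end{equation}
Consequently, for every $K\ge1$,
\begin{equation}\label{eq:rem}
\Big|m(A,B)-\sum_{k<K}T_k(A,B)\Big|\le\sum_{k\ge K}|T_k(A,B)|\le\frac{3}{\sqrt K}\,Z_K(\alpha|A,B).
\end{equation}
\end{theorem}

For $K=1$ and $K=2$, the left-hand side of \eqref{eq:rem} is bounded, with better constants, by the inequality $m\le Z_1$ of \cite{Aud} and by \eqref{eq:NBHWX}. The theorem continues these two inequalities to all $K$. The power $k^{-3/2}$ is optimal, as the scalar case $A=B=1$ shows.

\begin{proof}
For real $t\ne0$, put $M_t=(A-it)^{-1}AB(B+it)^{-1}$. Then $\|M_t\|<1$ and $\|M_t\|=O(t^{-2})$ as $|t|\to\infty$. Also $\Tr M_{-t}^k=\overline{\Tr M_t^k}$, so $T_k$ is real. For $k=1$, the residue theorem gives $T_1=\operatorname{Har}$, and $T_1\le Z_1$ follows from $ab/(a+b)\le a^\alpha b^{1-\alpha}$.

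Now let $k\ge2$ and $t>0$. Put $f(x)=x/\sqrt{1+x^2}$ and $Y_t=f(A/t)^{1/2}f(B/t)^{1/2}$. The operator $A(A-it)^{-1}$ is $f(A/t)$ times a unitary function of $A$, and similarly for $B$. H\"older's inequality for Schatten norms thus gives
\[
|\Tr M_t^k|\le\|Y_t\|_{2k}^{2k}.
\]
We claim that
\begin{equation}\label{eq:claim}
\int_0^\infty\|Y_t\|_{2k}^{2k}\,dt\le\frac{\pi}{\sqrt k}\,Z_k(\alpha|A,B).
\end{equation}
Both sides are unchanged if we swap $A$ with $B$ and $\alpha$ with $1-\alpha$, so we may assume $\alpha\ge\frac12$. Define $u,v\ge0$ by
\[
u(x)^{2k}=f(x)^kx^{-\alpha},\qquad v(x)^{2k}=f(x)^kx^{\alpha-1},\qquad u(0)=v(0)=0.
\]
With $X=A^{\alpha/2k}B^{(1-\alpha)/2k}$ we have $Y_t=t^{-1/2k}u(A/t)\,X\,v(B/t)$. By \eqref{eq:ALT},
\[
\|Y_t\|_{2k}^{2k}\le\frac{\sup v^{2k}}{t}\Tr\big[(u(A/t)XX^*u(A/t))^k\big]\le\frac{\sup v^{2k}}{t}\Tr\big[u(A/t)^{2k}(XX^*)^k\big].
\]
Since $\Tr[(XX^*)^k]=Z_k$, integration over $t$ gives
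\[
\int_0^\infty\|Y_t\|_{2k}^{2k}\,dt\le Z_k\,\big(\sup v^{2k}\big)\int_0^\infty u(x)^{2k}\,\frac{dx}{x}.
\]
Substitute $x=\sqrt{k/2}\,/w$. Bernoulli's inequality gives $f(x)^k=(1+2w^2/k)^{-k/2}\le(1+w^2)^{-1}$. Hence $\sup v^{2k}\le(2/k)^{(1-\alpha)/2}$, and
\[
\int_0^\infty u(x)^{2k}\,\frac{dx}x\le\Big(\frac2k\Big)^{\alpha/2}\int_0^\infty\frac{w^{\alpha-1}\,dw}{1+w^2}=\Big(\frac2k\Big)^{\alpha/2}\frac{\pi}{2\sin(\pi\alpha/2)}\le\Big(\frac2k\Big)^{\alpha/2}\frac\pi{\sqrt2}.
\]
This proves \eqref{eq:claim}. Therefore
\begin{equation}\label{eq:abs}
|T_k|\le\frac1{2\pi k}\int_\R|\Tr M_t^k|\,dt\le k^{-3/2}Z_k,\qquad k\ge2.
\end{equation}

It remains to sum the series. From $(A-it)(B+it)-AB=it(A-B-it)$ we obtain
\[
|\det(\1-M_t)|=\frac{|\det(\1+i(A-B)/t)|}{|\det(\1+iA/t)|\,|\det(\1-iB/t)|}.
\]
For real $x$ we have $\int_\R\log|1+ix/t|\,dt=\pi|x|$. Applying this to the eigenvalues of $A-B$, $A$ and $B$ gives
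\[
m(A,B)=-\frac1{2\pi}\int_\R\log|\det(\1-M_t)|\,dt=\frac1{2\pi}\int_\R\sum_{k\ge1}\frac{\Re\Tr M_t^k}{k}\,dt.
\]
By \eqref{eq:abs} and $Z_k\le Z_1$, the sum and the integral can be exchanged, which proves \eqref{eq:series}. The bound \eqref{eq:rem} follows from $Z_k\le Z_K$ for $k\ge K$ and $\sum_{k\ge K}k^{-3/2}\le3K^{-1/2}$.
\end{proof}

The next lemma transfers the series to $s$-hypothesis testing. We abbreviate $Q=Q_C^{(s)}(\rho\|\sigma)$ and $\ell_b(\lambda)=Cb^s+\lambda b$.

\begin{lemma}\label{lem:dual}
For all states $\rho,\sigma$ and all $s,C>0$,
\begin{equation}\label{eq:dual}
Q=\inf\{b>0\,|\,\ell_b(\lambda)\ge m(\rho,\lambda\sigma)\text{ for all }\lambda>0\}.
\end{equation}
If $Q>0$, then for $K\ge1$, $0<\alpha<1$ and $\tau=\max\{1,1/s\}$,
\begin{equation}\label{eq:oneshot}
(1-\eta)_+^{\tau}\le\frac{Q^{(s)}_{C,K-1}(\rho\|\sigma)}{Q}\le(1+\eta)^\tau,\qquad\eta:=\frac{3\,Z_K(\alpha|\rho,\sigma)}{\sqrt K\,C^\alpha Q^{1-\alpha+s\alpha}}.
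\end{equation}
In particular, $Q^{(s)}_{C,K}\to Q$ as $K\to\infty$.
\end{lemma}

\begin{proof}
An optimal test for $Q$ shows that $m(\rho,\lambda\sigma)\le\ell_Q(\lambda)$ for all $\lambda$. Conversely, suppose that $b\le1$ satisfies the constraint in \eqref{eq:dual}. By the minimax theorem,
\[
\min_\Lambda\sup_{\lambda>0}\big(\eI(\Lambda)+\lambda(\eII(\Lambda)-b)\big)=\sup_{\lambda>0}\big(m(\rho,\lambda\sigma)-\lambda b\big)\le Cb^s.
\]
So some test has $\eII\le b$ and $\eI\le Cb^s$. Mixing it with $\1$ makes $\eII=b$ without increasing $\eI$. Hence $Q\le b$. As $Q\le1$ in any case, this proves \eqref{eq:dual}.

Write $m(\lambda)=m(\rho,\lambda\sigma)$ and $\tilde m(\lambda)=\sum_{k<K}T_k(\rho,\lambda\sigma)$. Since $\ell_Q(\lambda)\ge(CQ^s)^\alpha(\lambda Q)^{1-\alpha}$, the bound \eqref{eq:rem} gives $|m-\tilde m|\le\eta\,\ell_Q$. Therefore $\tilde m\le(1+\eta)\ell_Q\le\ell_{(1+\eta)^\tau Q}$, which is the upper bound in \eqref{eq:oneshot}. If $\tilde m\le\ell_{\theta^\tau Q}$ for some $0<\theta<1-\eta$, then $m\le(\theta+\eta)\ell_Q\le\ell_b$ for some $b<Q$. This contradicts \eqref{eq:dual} and proves the lower bound. Finally, if $Q=0$, then the supports are orthogonal and all $T_k$ vanish.
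\end{proof}

\begin{remark}\label{rem:singular}
Apply \eqref{eq:oneshot} to $n$ copies of any states with non-orthogonal supports. By \eqref{eq:SD}, we have $\frac1n\log\eta\to\xi_s-\alpha(1-s)\xi_s+\psi_K(\alpha)$. Optimizing over $\alpha$ and using $\xi_{s,K}\ge\xi_{s,1}=\xi_s$, we find that the difference $Q_C^{(s)}-Q^{(s)}_{C,K-1}$ is at most $e^{-n\xi_{s,K}+o(n)}$ in absolute value.
\end{remark}

\section{Asymptotics of $s$-hypothesis testing to every exponential order}\label{sec:asym}

From now on, $\rho$ and $\sigma$ again have full rank and do not commute. We follow the Bahadur--Rao method of exponential tilting and Fourier inversion \cite{BR}, here in $2k-1$ dimensions and with complex weights. For local limit theorems with complex weights on lattices, see \cite{RSC}. Since the weights are complex, the leading coefficient could in principle vanish. Part \ref{mel2} of the next lemma rules this out. Define
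\[
\cK(\zeta):=\frac{\sin(\pi\zeta_\odd)}{\pi k}\prod_{j=1}^{2k}\frac{\pi}{\sin(\pi\zeta_j)}.
\]
For $y\in V$ we have $|y_\odd|\le\frac12\|y\|_1$. Hence, for $0<\alpha<1$,
\begin{equation}\label{eq:decay}
|\cK(\zeta^\alpha+iy)|\le c\,e^{-\pi\|y\|_1/2}.
\end{equation}
This bound persists when the real part of the argument is moved slightly. By Cauchy's estimates, $y\mapsto\cK(\zeta^\alpha+iy)$ is therefore a Schwartz function on $V$.

\begin{lemma}\label{lem:mellin}
Let $k\ge1$ and $0<\alpha<1$.
\begin{enumerate}
\item\label{mel1} For all $n\ge1$ and $\lambda>0$,
\begin{equation}\label{eq:iid}
T_k(\rho^{\otimes n},\lambda\sigma^{\otimes n})=\frac{\lambda^{1-\alpha}e^{n\psi_k(\alpha)}}{(2\pi)^{2k-1}}\int_V\cK(\zeta^\alpha+iy)\,\lambda^{-iy_\odd}\,\varphi(y)^n\,dy.
\end{equation}
\item\label{mel2} The function
\[
\Theta_k(\vartheta):=\sum_{\gamma\in\Gamma_k}\cK(\zeta^\alpha+i\gamma)\,\vartheta(\gamma)
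\]
is continuous and strictly positive on the compact group of characters $\vartheta$ of $\Gamma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\R^{2k}$, consider the scalar analogue of \eqref{eq:Tk},
\[
h(x):=\frac1{2\pi k}\int_\R\prod_{j=1}^{2k}\frac1{1+(-1)^jite^{-x_j}}\,dt.
\]
The product over odd $j$ is the characteristic function of a sum of $k$ independent exponential random variables. The product over even $j$ is the complex conjugate of another such function. The two sums have densities $p,p'$ that are positive on $(0,\infty)$. By Plancherel's theorem, $h(x)=\frac1k\int pp'>0$.

Rescaling $t$ shows that $G(x):=e^{-\zeta^\alpha\cdot x}h(x)$ is invariant under translations along $(1,\dots,1)$. We set $x_{2k}=0$ and regard $G$ as a positive continuous function on $\R^{2k-1}$. To compute its Fourier transform, we use
\[
\int_0^\infty\frac{w^{z-1}}{1\pm iw}\,dw=e^{\mp i\pi z/2}\frac{\pi}{\sin(\pi z)},\qquad 0<\Re z<1.
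\]
Let $\zeta=\zeta^\alpha+iy$ with $y\in V$, and consider first $t>0$. For each $j<2k$, integrate over $x_j$ by substituting $w=te^{-x_j}$. This leaves the power $t^{-\zeta_1-\dots-\zeta_{2k-1}}=t^{\zeta_{2k}-1}$, so the integral over $t$ has the same form. All these integrals converge absolutely. Their product is
\[
e^{i\pi(2\zeta_\odd-1)/2}\prod_{j=1}^{2k}\frac\pi{\sin(\pi\zeta_j)}.
\]
The range $t<0$ gives the same expression with the opposite sign in the exponent. Adding the two, we get
\[
\int_{\R^{2k-1}}G(x)e^{-iy\cdot x}\,dx=\cK(\zeta^\alpha+iy).
\]
So $G$ is a Schwartz function. By Fourier inversion, $h(x)=(2\pi)^{1-2k}\int_V\cK(\zeta)e^{\zeta\cdot x}dy$ for all $x\in\R^{2k}$. Inserting the spectral decompositions of $A,B>0$ into \eqref{eq:Tk} now yields
\[
T_k(A,B)=(2\pi)^{1-2k}\int_V\cK(\zeta)\Tr\big(A^{\zeta_1}B^{\zeta_2}\cdots A^{\zeta_{2k-1}}B^{\zeta_{2k}}\big)\,dy.
\]
The trace is multiplicative under tensor products, and \ref{mel1} follows.

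Continuity in \ref{mel2} follows from \eqref{eq:decay}. As $\Gamma_k$ is a discrete subgroup of $V$, each of its characters has the form $\vartheta(\gamma)=e^{i\gamma\cdot x}$ for some $x\in\R^{2k-1}$. Let $\Gamma_k^\perp$ be the closed group of all $w\in\R^{2k-1}$ with $\gamma\cdot w\in2\pi\mathbb Z$ for every $\gamma\in\Gamma_k$. The Poisson summation formula gives
\[
\Theta_k(\vartheta)=\int_{\Gamma_k^\perp}G(x+w)\,dw
\]
for a suitably normalized Haar measure $dw$. This is positive because $G$ is.
\end{proof}

We can now treat the Bayesian error. The case $r=0$, with $\lambda_n$ constant, corresponds to fixed prior probabilities.

\begin{theorem}\label{thm:bayes}
Let $r\in I$ and $k\ge1$. Evaluate $H_k$ and $\Theta_k$ at $\alpha_k=\alpha_k(r)$. Let $\lambda_n=e^{nr+o(\sqrt n)}$, and define the characters $\vartheta_n(\gamma):=\chi(\gamma)^n\lambda_n^{-i\gamma_\odd}$. Then
\begin{align}
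m(\rho^{\otimes n},\lambda_n\sigma^{\otimes n})-\sum_{j<k}T_j(\rho^{\otimes n},\lambda_n\sigma^{\otimes n})&\sim T_k(\rho^{\otimes n},\lambda_n\sigma^{\otimes n})\notag\\
&\sim\frac{\Theta_k(\vartheta_n)}{(2\pi n)^{k-1/2}\sqrt{\det H_k}}\;\lambda_n^{1-\alpha_k}e^{n\psi_k(\alpha_k)}.\label{eq:bayes}
\end{align}
Moreover, there is a constant $c$ such that for all $n\ge1$ and $\lambda>0$
\begin{equation}\label{eq:global}
|T_k(\rho^{\otimes n},\lambda\sigma^{\otimes n})|\le c\,n^{1/2-k}\lambda^{1-\alpha_k}e^{n\psi_k(\alpha_k)}.
\end{equation}
\end{theorem}

\begin{proof}
We use \eqref{eq:iid} with $\alpha=\alpha_k$. By part \ref{phi2} of Lemma~\ref{lem:phi}, the integral of $|\varphi|^n$ over a unit cube in $\R^{2k-1}$ is $O(n^{1/2-k})$, uniformly in the position of the cube. Together with \eqref{eq:decay}, this proves \eqref{eq:global}. It also shows that the region $|y|>R$ contributes at most $\varepsilon(R)n^{1/2-k}$ to the integral in \eqref{eq:iid}, where $\varepsilon(R)\to0$ as $R\to\infty$.

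Fix $R$ such that no point of $\Gamma_k$ has norm $R$. The ball $|y|\le R$ contains finitely many points of $\Gamma_k$. Outside small neighbourhoods of these points, $|\varphi|$ is bounded away from $1$ on the ball, so that part of the integral is exponentially small. Near $\gamma\in\Gamma_k$, substitute $y=\gamma+w/\sqrt n$. By part \ref{phi1} of Lemma~\ref{lem:phi}, the integrand becomes
\[
\vartheta_n(\gamma)\,\cK\big(\zeta^\alpha+i\gamma+iw/\sqrt n\big)\,\lambda_n^{-iw_\odd/\sqrt n}\,\varphi(w/\sqrt n)^n.
\]
Since $\psi_k'(\alpha_k)=r$ and $\log\lambda_n=nr+o(\sqrt n)$, the product of the last two factors tends to $e^{-w^TH_kw/2}$. On a small neighbourhood it is bounded in modulus by $e^{-c'|w|^2}$ for some $c'>0$. By dominated convergence and \eqref{eq:gauss}, this neighbourhood contributes
\[
\Big(\frac{2\pi}n\Big)^{k-1/2}\,\frac{\cK(\zeta^\alpha+i\gamma)\vartheta_n(\gamma)+o(1)}{\sqrt{\det H_k}}.
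\]
We sum over $\gamma$, and let first $n\to\infty$ and then $R\to\infty$. This gives the formula for $T_k$, with $\Theta_k(\vartheta_n)+o(1)$ in place of $\Theta_k(\vartheta_n)$. By Lemma~\ref{lem:mellin}, $\Theta_k$ is bounded away from $0$, so the second relation in \eqref{eq:bayes} holds.

By \eqref{eq:rem}, the sum of the terms $T_j$ with $j>k$ is at most $3\lambda_n^{1-\alpha_k}e^{n\psi_{k+1}(\alpha_k)}$ in absolute value. This is exponentially smaller than $T_k$, by part \ref{xi2} of Lemma~\ref{lem:xi}. The first relation follows.
\end{proof}

Call $(\rho,\sigma)$ \emph{nonlattice} if $\rho^{iy}\sigma^{-iy}$ is not a scalar for any real $y\ne0$. Then every $\gamma\in\Gamma_k$ has $\gamma_\odd=0$ and $\chi(\gamma)=1$. So $\vartheta_n$ is trivial, and the coefficient of $n^{1/2-k}\lambda_n^{1-\alpha_k}e^{n\psi_k(\alpha_k)}$ in \eqref{eq:bayes} is the constant
\begin{equation}\label{eq:ak}
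a_k:=\frac{1}{(2\pi)^{k-1/2}\sqrt{\det H_k}}\sum_{\gamma\in\Gamma_k}\cK(\zeta^{\alpha_k}+i\gamma)>0.
\end{equation}
For $k=1$ this is $a_1=\pi/\big(\sin(\pi\alpha_1)\sqrt{2\pi\psi_1''(\alpha_1)}\big)$, which at $r=0$ is the prefactor found in \cite{NBHWX}. For $k=2$, Theorem~\ref{thm:bayes} gives the exact asymptotics of the difference in \eqref{eq:NBHWX}.

We now prove Theorem~\ref{thm:main}, which we restate together with the leading coefficients. The assertions about $\xi_{s,k}$ and $\alpha_k$ are contained in Lemma~\ref{lem:xi}.

\begin{theorem}\label{thm:full}
Let $s,C>0$, $r=(1-s)\xi_s$, $\alpha_k=\alpha_k(r)$ and $\kappa=1-\alpha_1+s\alpha_1$. Write $Q_n$ and $Q_{n,K}$ for $Q^{(s)}_C$ and $Q^{(s)}_{C,K}$ evaluated on $n$ copies. Then for every $k\ge1$
\begin{equation}\label{eq:order}
Q_n-Q_{n,k-1}\asymp n^{-\nu_k}e^{-n\xi_{s,k}}.
\end{equation}
For large $n$, the equation $m(\rho^{\otimes n},\lambda\sigma^{\otimes n})=CQ_n^s+\lambda Q_n$ has a solution $\lambda_n^\star>0$. For any choice of solutions and every $k\ge2$,
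\begin{equation}\label{eq:precise}
Q_n-Q_{n,k-1}\sim\frac{T_k(\rho^{\otimes n},\lambda_n^\star\sigma^{\otimes n})}{\lambda_n^\star+sCQ_n^{s-1}}.
\end{equation}
If $(\rho,\sigma)$ is nonlattice, then $Q_n-Q_{n,k-1}\sim c_k\,n^{-\nu_k}e^{-n\xi_{s,k}}$, where
\[
c_1=\Big(\frac{a_1\,\alpha_1^{\alpha_1}(1-\alpha_1)^{1-\alpha_1}}{C^{\alpha_1}}\Big)^{1/\kappa},\qquad
c_k=\frac{1-\alpha_1}{\kappa}\,a_k\Big(\frac{1-\alpha_1}{\alpha_1}\,C\,c_1^{s-1}\Big)^{-\alpha_k}\quad(k\ge2).
\]
\end{theorem}

\begin{proof}
Fix $k\ge2$; the case $k=1$ will be obtained along the way. We first rescale. Put
\[
b_n:=n^{-1/(2\kappa)}e^{-n\xi_s},\qquad\lambda_n:=b_n^{s-1}=n^{(1-s)/(2\kappa)}e^{nr}.
\]
Note that $\nu_1=1/(2\kappa)$. Since $\psi_1(\alpha_1)=-\kappa\xi_s$, we have $n^{-1/2}\lambda_n^{1-\alpha_1}e^{n\psi_1(\alpha_1)}=b_n^s$. For $x>0$ define
\[
\mu_n(x):=b_n^{-s}\,m(\rho^{\otimes n},x\lambda_n\sigma^{\otimes n}),\qquad\tilde\mu_n(x):=b_n^{-s}\sum_{j<k}T_j(\rho^{\otimes n},x\lambda_n\sigma^{\otimes n}).
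\]
Both functions are continuous, and $\mu_n$ is concave, being a minimum of affine functions. By \eqref{eq:dual}, $q_n:=Q_n/b_n$ is the infimum of all $q>0$ with $Cq^s+xq\ge\mu_n(x)$ for every $x>0$. By \eqref{eq:QK}, the same holds for $\tilde q_n:=Q_{n,k-1}/b_n$ and $\tilde\mu_n$.

By \eqref{eq:rem} with $K=2$, both $\mu_n(x)$ and $\tilde\mu_n(x)$ differ from the rescaled term $T_1$ by at most $3\sqrt n\,e^{n(\psi_2(\alpha_1)-\psi_1(\alpha_1))}x^{1-\alpha_1}$. The coefficient here tends to $0$. With \eqref{eq:global}, this gives
\begin{equation}\label{eq:tails}
|\mu_n(x)|,\ |\tilde\mu_n(x)|\le c\,x^{1-\alpha_1}\qquad\text{for all }n\ge1,\ x>0.
\end{equation}

It suffices to show that every subsequence has a further subsequence along which the claims hold. By compactness, we may thus assume that for $j\in\{1,k\}$ the characters $\chi(\gamma)^n\lambda_n^{-i\gamma_\odd}$ of $\Gamma_j$ converge to a character $\vartheta^{(j)}$. Put
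\[
g_j(x):=\frac{x^{1-\alpha_j}}{(2\pi)^{j-1/2}\sqrt{\det H_j}}\;\Theta_j\big(\gamma\mapsto\vartheta^{(j)}(\gamma)\,x^{-i\gamma_\odd}\big),\qquad
\delta_n:=b_n^{-s}\,n^{1/2-k}\lambda_n^{1-\alpha_k}e^{n\psi_k(\alpha_k)}.
\]
Theorem~\ref{thm:bayes} applies to $x_n\lambda_n$ whenever $x_n$ converges in $(0,\infty)$. Hence, locally uniformly on $(0,\infty)$,
\begin{equation}\label{eq:limits}
\mu_n\to g_1,\qquad\tilde\mu_n\to g_1,\qquad(\mu_n-\tilde\mu_n)/\delta_n\to g_k.
\end{equation}

Next we locate the points at which the constraints are tight. The function $g_1$ is concave, as a limit of concave functions, and it is real analytic by \eqref{eq:decay}. It is not affine, because $g_1(x)/x^{1-\alpha_1}$ is bounded above and away from $0$. So $g_1$ is strictly concave. For $q>0$, the ratio $g_1(x)/(Cq^s+xq)$ tends to $0$ as $x\to0$ and as $x\to\infty$. Its maximum over $x$ is continuous in $q$ and decreases strictly from $\infty$ to $0$. Let $q_*$ be the value for which the maximum is $1$. By strict concavity, this maximum is attained at a unique point $x_*$.

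By \eqref{eq:tails} and \eqref{eq:limits}, the corresponding ratios for $\mu_n$ and $\tilde\mu_n$ converge to the ratio for $g_1$. The convergence is uniform in $x\in(0,\infty)$ and locally uniform in $q$. It follows that $q_n\to q_*$ and $\tilde q_n\to q_*$, which proves \eqref{eq:order} for $k=1$. It also follows that for large $n$ the equations
\[
\mu_n(x_n)=Cq_n^s+x_nq_n,\qquad\tilde\mu_n(\tilde x_n)=C\tilde q_n^{\,s}+\tilde x_n\tilde q_n
\]
have solutions, and that any solutions satisfy $x_n\to x_*$ and $\tilde x_n\to x_*$. The solutions of the first equation are exactly the numbers $\lambda_n^\star/\lambda_n$.

Now combine each of these equations with the constraint for the other function at the same point. This gives
\begin{align*}
C(q_n^s-\tilde q_n^{\,s})+x_n(q_n-\tilde q_n)&\le\mu_n(x_n)-\tilde\mu_n(x_n),\\
C(q_n^s-\tilde q_n^{\,s})+\tilde x_n(q_n-\tilde q_n)&\ge\mu_n(\tilde x_n)-\tilde\mu_n(\tilde x_n).
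\end{align*}
By the mean value theorem and \eqref{eq:limits},
\begin{equation}\label{eq:final}
\frac{q_n-\tilde q_n}{\delta_n}\longrightarrow\frac{g_k(x_*)}{x_*+sCq_*^{s-1}}\in(0,\infty).
\end{equation}
Since $\xi_{s,k}=\alpha_kr-\psi_k(\alpha_k)$, we have
\[
b_n\delta_n=n^{1/2-k}\lambda_n^{-\alpha_k}e^{n\psi_k(\alpha_k)}=n^{-\nu_k}e^{-n\xi_{s,k}},
\]
so \eqref{eq:final} proves \eqref{eq:order}. It also proves \eqref{eq:precise}, whose numerator is asymptotic to $b_n^s\delta_ng_k(x_*)$ and whose denominator is asymptotic to $b_n^{s-1}(x_*+sCq_*^{s-1})$.

In the nonlattice case, $g_j(x)=a_jx^{1-\alpha_j}$ along every subsequence. The function $(Cq^s+xq)/x^{1-\alpha_1}$ is minimized at $x=\frac{1-\alpha_1}{\alpha_1}Cq^{s-1}$, with minimum $C^{\alpha_1}q^\kappa\alpha_1^{-\alpha_1}(1-\alpha_1)^{\alpha_1-1}$. Setting this minimum equal to $a_1$ gives $q_*=c_1$. Moreover, $x_*+sCq_*^{s-1}=\kappa x_*/(1-\alpha_1)$, so the limit in \eqref{eq:final} equals $c_k$.
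\end{proof}

\appendix
\section{A stability estimate for H\"older's inequality}

We prove the estimate used in \eqref{eq:deficit}.

\begin{lemma}\label{lem:holder}
Let $S$ be a positive definite matrix and $N\ge2$. There is $c>0$ such that for all unitaries $U_1,\dots,U_N$
\[
\Tr S^N-|\Tr(U_1S\cdots U_NS)|\ge c\Big(\min_{|\omega|=1}\|U_1\cdots U_N-\omega\1\|_2^2+\sum_{j=1}^N\|[U_j,S]\|_2^2\Big).
\]
\end{lemma}

\begin{proof}
Write $S=\sum_{l\ge0}w_lP_l$ as a finite sum with $w_l>0$ and spectral projections $\1=P_0\ge P_1\ge\cdots$. Choose a phase $\omega$ with $\bar\omega\Tr(U_1S\cdots U_NS)\ge0$. The left-hand side equals
\[
\Delta:=\sum_{l_1,\dots,l_N}w_{l_1}\cdots w_{l_N}\Big[\Tr(P_{l_1}\cdots P_{l_N})-\Re\big(\bar\omega\Tr(U_1P_{l_1}\cdots U_NP_{l_N})\big)\Big].
\]
In each bracket, the first trace is the smallest of the ranks of the $P_{l_j}$. The second is the trace of a contraction of at most that rank. So every bracket is non-negative, and hence every bracket is at most $\Delta/\min_lw_l^N$.

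The bracket with all indices equal to $0$ is $\frac12\|U_1\cdots U_N-\omega\1\|_2^2$. Next, take $l_{j-1}=l_j=l$, with subscripts read modulo $N$, and all other indices equal to $0$. Since $1-x\ge\frac12(1-x^2)$ for the singular values $x$ of $P_lU_jP_l$ on the range of $P_l$, this bracket is at least
\[
\Tr P_l-\|P_lU_jP_l\|_1\ge\tfrac12\big(\Tr P_l-\|P_lU_jP_l\|_2^2\big)=\tfrac14\|[U_j,P_l]\|_2^2.
\]
The lemma now follows from $\|[U_j,S]\|_2\le\sum_lw_l\|[U_j,P_l]\|_2$.
\end{proof}

\end{document}
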